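\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hOmega}{\widehat{\Omega}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\wass}{\mathsf{W}}
\newcommand{\wPhi}{\overline{\Phi}}

\title{Wasserstein Robust Hypothesis Testing\\ via One Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimax test between two Wasserstein balls centered at empirical distributions. Xie, Gao and Xie showed that least favorable distributions can be found on the training samples, and they described the optimal test both on and off those samples. We give a short proof of their theorem whose only outside ingredient is one application of finite linear programming duality. The program matches as much mass as possible between the two samples, with the sum of the radii as its transport budget. A primal solution gives least favorable distributions, and a dual solution gives an optimal test on the whole space. We also show that the two multipliers in the theorem coincide, and that the minimax risk and the set of minimax tests depend on the radii only through their sum.
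\end{abstract}

\section{Introduction}

A robust test has to decide between two hypotheses whose distributions are known only approximately. Following Huber \cite{huber}, one surrounds each nominal distribution by an uncertainty set and minimizes the worst-case error. When only a few training samples are available, Wasserstein balls around the empirical distributions are a natural choice, because they allow mass at points that have not been observed. Both the test and the distributions then range over infinite-dimensional sets. The main theorem of Xie, Gao and Xie \cite[Theorem~1]{xgx} solves this problem in finite terms. The purpose of this paper is to prove that theorem more simply.

\subsection{Why one linear program suffices}

An adversary creates errors by making the two distributions overlap. Let $x$ be a training point of the first class and $y$ one of the second. To make a unit of mass from $x$ meet a unit from $y$, the adversary can move the first to $y$, or move the second to $x$, or mix these two moves. The total cost is always the distance from $x$ to $y$, and the mixture decides how this cost is divided between the two balls. The two radii can therefore be pooled into one budget.

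What remains is to match as much mass as possible within that budget, which is a finite linear program. By the triangle inequality, its dual constraints leave room for a test at every point of the sample space. The risk of this test is at most the matched mass, so neither side can do better.

\subsection{Contributions}

We give a complete proof of \cite[Theorem~1]{xgx}, together with the results on which it rests: the minimax identity and the finite program for the least favorable distributions (LFDs) \cite[Lemma~2]{xgx}. No result of \cite{xgx} is assumed.

The original proof first reduces the LFDs to the training samples. This step uses an interchangeability principle, Kantorovich duality, a rearrangement of arbitrary pairs of distributions, and Lagrangian duality. The proof then combines a finite saddle point theorem with strong duality for Wasserstein distributionally robust optimization (DRO), and finally extends the test. We replace all of these existence and duality results by the duality of one explicit linear program. We never rearrange a general distribution, since the reduction to the training samples follows once the upper and lower bounds meet.

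The argument also gives shorter formulas for the test and a program with at most $n_1n_2$ variables, where $n_1,n_2$ are the sample sizes. A separate proposition shows that the theorem describes every minimax test.

\subsection{Related work}

LFDs for robust tests go back to Huber \cite{huber} and Huber and Strassen \cite{hs}. Larsson, Ruf and Ramdas \cite{lrr} express the minimax risk of arbitrary hypotheses as one minus a total variation distance, completing a program of Le~Cam. Their general results do not produce an optimal test for the present problem. Certifying optimality by a test and a pair of distributions with equal values, as we do, is standard and is also recorded there.

The closest work is \cite{xgx} and its predecessor \cite{gxxx}, which introduced the LFD program and explained why mass should move between training points. Our use of the triangle inequality to fit a test between two envelopes is the extension idea of \cite{xgx}, itself in the spirit of McShane \cite{mcshane}. Zhu, Xie, Zhang, Gao and Xie \cite{knn} treat several classes with distributions restricted to the training points. Using DRO duality and $c$-transforms, they obtain an equivalent Lipschitz-regularized problem. Our dual program is a close relative of their two-class problem, in which the sum of the radii is already implicit.

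Matching points of opposite classes and bringing them together is the idea behind the transport formulas for adversarial risk of Bhagoji, Cullina and Mittal \cite{bcm} and Pydi and Jog \cite{pj}. There the adversary has a pointwise budget, whereas here it has an average one. Our matching program is a discrete partial transport problem \cite{cm,figalli}, and related dual forms appear in \cite{ncg}. Inequality \eqref{eq:transport} below is the easy half of Wasserstein DRO duality \cite{bm,gk,mek}. What we add is the pooled program and the derivation of the whole theorem from it.

\subsection{Organization}

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:main} introduces the matching program and states the results. Section~\ref{sec:conc} concludes. The proofs are in Appendix~\ref{app:proofs}, and the one result they quote is stated in Appendix~\ref{app:aux}.

\section{The Wasserstein Minimax Problem}\label{sec:setup}

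Let $\Omega$ be a measurable space with a metric $c$ such that each function $c(\cdot,\omega)$ is measurable. This covers the setting $\Omega\subset\mathbb R^d$ of \cite{xgx}. For $k=1,2$, let $Q_k$ be the empirical distribution of the $k$-th training sample and $\hOmega_k$ its finite support. Put $\hOmega=\hOmega_1\cup\hOmega_2$. Samples may repeat, and the two supports may intersect. Throughout,
\[
x\in\hOmega_1,\qquad y\in\hOmega_2,\qquad z\in\hOmega,\qquad \omega\in\Omega,
\]
and sums, maxima and minima over these letters run over these sets.

\subsection{Randomized tests}

A test is a measurable function $\pi:\Omega\to[0,1]$, the probability of deciding for the first hypothesis. Its risk under a pair of distributions is
\[
\Phi(\pi;P_1,P_2)=\E_{P_1}[1-\pi]+\E_{P_2}[\pi].
\]
If $P_1$ and $P_2$ are supported on $\hOmega$, then a term-by-term comparison gives
\begin{equation}\label{eq:np}
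\Phi(\pi;P_1,P_2)\ \ge\ \psi(P_1,P_2):=\sum_z\min\{P_1(z),P_2(z)\}.
\end{equation}
Equality holds exactly when $\pi(z)=1$ wherever $P_1(z)>P_2(z)$ and $\pi(z)=0$ wherever $P_1(z)<P_2(z)$. We call such a function $\hOmega\to[0,1]$ a \emph{likelihood ratio test} for $(P_1,P_2)$. Its values at ties are unrestricted.

\subsection{Minimax formulation}

Let $\wass(P,Q_k)$ be the infimum of the expected value of $c$ over all couplings of $P$ and $Q_k$. Given radii $\theta_1,\theta_2>0$, set
\[
\theta=\theta_1+\theta_2,\qquad
\calP_k=\{P:\wass(P,Q_k)\le\theta_k\},\qquad
\hP_k=\{P\in\calP_k:P(\hOmega)=1\}.
\]
A test is \emph{minimax} if it minimizes the worst-case risk
\[
\wPhi(\pi)=\sup_{P_1\in\calP_1,\,P_2\in\calP_2}\Phi(\pi;P_1,P_2).
\]
The LFD program is
\begin{equation}\label{eq:lfd}
\max\{\psi(P_1,P_2):P_1\in\hP_1,\ P_2\in\hP_2\}.
\end{equation}
With the two couplings written out as matrices, this is the finite convex program of \cite[Lemma~2]{xgx}. Its feasible set is nonempty and compact, so it has a solution.

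\subsection{A transport inequality}

Let $P\in\calP_k$ and $\lambda\ge0$, and let $f$ be bounded and measurable. Suppose that $f(\omega)\le g(s)+\lambda c(\omega,s)$ for all $s\in\hOmega_k$ and $P$-almost all $\omega$. Integrating against a coupling of $P$ and $Q_k$, and taking the infimum over couplings, gives
\begin{equation}\label{eq:transport}
\E_P[f]\le\E_{Q_k}[g]+\lambda\theta_k.
\end{equation}
For $f:\hOmega\to[0,1]$, define
\[
R_k(f,\lambda)=\lambda\theta_k+\sum_{s\in\hOmega_k}Q_k(s)\max_z\{f(z)-\lambda c(z,s)\}.
\]
This is continuous in $\lambda$ and at least $\lambda\theta_k$, so it attains its minimum over $\lambda\ge0$. Taking $g(s)$ in \eqref{eq:transport} to be the inner maximum, we get
\begin{equation}\label{eq:weak}
\E_P[f]\le\min_{\lambda\ge0}R_k(f,\lambda)\qquad\text{for }P\in\hP_k.
\end{equation}

\section{Matching Reformulation and Optimal Test}\label{sec:main}

Let $m(x,y)$ denote the mass matched between $x$ and $y$. The matching program is
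\begin{equation}\label{eq:P}\tag{P}
\begin{aligned}
v:=\max_{m\ge0}\quad&\sum_{x,y}m(x,y)\\
\text{subject to}\quad&\sum_y m(x,y)\le Q_1(x)\ \text{ for all }x,\qquad
\sum_x m(x,y)\le Q_2(y)\ \text{ for all }y,\\
&\sum_{x,y}m(x,y)\,c(x,y)\le\theta.
\end{aligned}
\end{equation}
Its feasible set is bounded and contains $m=0$. By linear programming duality (Lemma~\ref{lem:lp}),
\begin{equation}\label{eq:D}\tag{D}
\begin{aligned}
v=\min_{a,b,\lambda\ge0}\quad&\E_{Q_1}[a]+\E_{Q_2}[b]+\lambda\theta\\
\text{subject to}\quad&a(x)+b(y)+\lambda c(x,y)\ge1\ \text{ for all }x,y,
\end{aligned}
\end{equation}
and both optima are attained. We turn a solution of \eqref{eq:P} into distributions in Section~\ref{sec:lfd} and a solution of \eqref{eq:D} into tests in Section~\ref{sec:tests}. Section~\ref{sec:thm} puts the two together.

\subsection{Least favorable distributions from the primal}\label{sec:lfd}

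For each matched pair, we let a fraction $\theta_1/\theta$ of the mass meet at $y$ and the rest meet at $x$. Each ball then pays a share of the cost proportional to its radius. This gives the following lemma, proved in Appendix~\ref{app:lower}.

\begin{lemma}[Lower bound]\label{lem:lower}
There are $P_1\in\hP_1$ and $P_2\in\hP_2$ with $\psi(P_1,P_2)\ge v$.
\end{lemma}

\subsection{Tests from the dual}\label{sec:tests}

A triple $(a,b,\lambda)$ that is feasible for \eqref{eq:D} defines two measurable envelopes on all of $\Omega$:
\begin{equation}\label{eq:LU}
\begin{aligned}
L(\omega)&=\max\Big\{0,\ \max_x\,[\,1-a(x)-\lambda c(\omega,x)\,]\Big\},\\
U(\omega)&=\min\Big\{1,\ \min_y\,[\,b(y)+\lambda c(\omega,y)\,]\Big\}.
\end{aligned}
\end{equation}
The lower envelope controls the first error and the upper envelope controls the second. The next lemma is proved in Appendix~\ref{app:upper}.

\begin{lemma}[Upper bound]\label{lem:upper}
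We have $0\le L\le U\le1$, and every test with $L\le\pi\le U$ satisfies
\[
\wPhi(\pi)\le\E_{Q_1}[a]+\E_{Q_2}[b]+\lambda\theta.
\]
\end{lemma}

\subsection{Robust optimal test}\label{sec:thm}

We can now state the theorem. The identity \eqref{eq:value}, apart from its last equality, and parts (i) and (ii) are the results of \cite{xgx}. The value $v$ and part (iii) come out of our proof, which is in Appendix~\ref{app:thm}.

\begin{thm}[Robust optimal test]\label{thm:main}
Let $(P_1^*,P_2^*)$ be any solution of \eqref{eq:lfd}. Then
\begin{equation}\label{eq:value}
\min_\pi\wPhi(\pi)=\max_{P_1\in\calP_1,\,P_2\in\calP_2}\ \inf_\pi\Phi(\pi;P_1,P_2)=\psi(P_1^*,P_2^*)=v.
\end{equation}
\begin{itemize}
\item[(i)] There is a likelihood ratio test $\hpi:\hOmega\to[0,1]$ for $(P_1^*,P_2^*)$ that solves
\begin{equation}\label{eq:system}
\E_{P_1^*}[1-\hpi]=\min_{\lambda_1\ge0}R_1(1-\hpi,\lambda_1),\qquad
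\E_{P_2^*}[\hpi]=\min_{\lambda_2\ge0}R_2(\hpi,\lambda_2).
\end{equation}

\item[(ii)] Take any such $\hpi$ and any minimizers $\lambda_1^*,\lambda_2^*$ in \eqref{eq:system}, and put
\begin{align*}
\ell(\omega)&=\max\Big\{0,\ \max_x\min_z\,[\,\hpi(z)+\lambda_1^*c(z,x)-\lambda_1^*c(\omega,x)\,]\Big\},\\
u(\omega)&=\min\Big\{1,\ \min_y\max_z\,[\,\hpi(z)-\lambda_2^*c(z,y)+\lambda_2^*c(\omega,y)\,]\Big\}.
\end{align*}
Then $\ell\le u$ on $\Omega$. Every test $\pi^*$ with $\pi^*=\hpi$ on $\hOmega$ and $\ell\le\pi^*\le u$ off $\hOmega$ is minimax.

\item[(iii)] In (ii), $\lambda_1^*=\lambda_2^*=:\lambda^*$, and
\[
\ell(\omega)=\max\Big\{0,\,\max_x\,[\hpi(x)-\lambda^*c(\omega,x)]\Big\},\quad
u(\omega)=\min\Big\{1,\,\min_y\,[\hpi(y)+\lambda^*c(\omega,y)]\Big\}.
\]
\end{itemize}
\end{thm}

Three points are needed to compare this with the statement printed in \cite{xgx}.
\begin{enumerate}
\item The requirement that $\hpi$ be a likelihood ratio test is implicit there: the equations \eqref{eq:system} serve to break its ties, and the proof uses it. It cannot be dropped. Every constant $\hpi$ solves \eqref{eq:system} with $\lambda_1^*=\lambda_2^*=0$, and the resulting constant test has risk $1$.
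\item The sum in $R_k$ runs over the $k$-th sample, as in the proof in \cite{xgx}.
\item The printed formula for $u$ has $\hpi(y)$ in place of $\hpi(z)$, while the proof there uses the formula in (ii). The printed version reduces to the formula in (iii), so Theorem~\ref{thm:main} establishes both.
\end{enumerate}

As an illustration, take the example of \cite{xgx} on the real line, with $Q_1=\delta_{-2}$, $Q_2=(\delta_1+\delta_3)/2$ and $\theta_1=\theta_2=1$. The matching $m(-2,1)=1/2$, $m(-2,3)=1/10$ has cost $2$ and mass $3/5$. The dual point $a=0$, $b(1)=2/5$, $b(3)=0$, $\lambda=1/5$ is feasible and also has value $3/5$. Hence the minimax risk is $3/5$. On $[-2,3]$ both envelopes equal $(3-\omega)/5$, which recovers the value $0.4$ found in \cite{xgx} at the tie $\omega=1$.

\subsection{All minimax tests}

The following converse is not needed for Theorem~\ref{thm:main}. Its proof is in Appendix~\ref{app:converse}.

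\begin{proposition}[Converse]\label{prop:converse}
For any solution $(P_1^*,P_2^*)$ of \eqref{eq:lfd}, every minimax test has the form described in Theorem~\ref{thm:main}(ii). A test is minimax if and only if it lies between the envelopes \eqref{eq:LU} of some optimal solution of \eqref{eq:D}. In particular, the set of minimax tests depends on the radii only through $\theta_1+\theta_2$.
\end{proposition}

\section{Conclusions and Discussions}\label{sec:conc}

The minimax test between two empirical Wasserstein balls is governed by one budgeted matching problem. A minimax test can be read from the dual solution through \eqref{eq:LU}, without computing the LFDs or solving \eqref{eq:system}. For this purpose only one number, $\theta_1+\theta_2$, has to be chosen. We have not revisited the separate asymptotic result of \cite{xgx} on choosing the radii. Our argument uses the triangle inequality for the transport cost, so it does not apply as it stands to Wasserstein distances of higher order.

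\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{app:lower}

Let $m$ solve \eqref{eq:P}, and put $t_k=\theta_k/\theta$, so that $t_1+t_2=1$. Define
\[
P_1=Q_1+t_1\sum_{x,y}m(x,y)(\delta_y-\delta_x),\qquad
P_2=Q_2+t_2\sum_{x,y}m(x,y)(\delta_x-\delta_y).
\]
The marginal constraints in \eqref{eq:P} say that $Q_1\ge\sum m(x,y)\delta_x$ and $Q_2\ge\sum m(x,y)\delta_y$. Hence both $P_1$ and $P_2$ dominate the nonnegative measure
\[
\sum_{x,y}m(x,y)(t_2\delta_x+t_1\delta_y),
\]
whose mass is $v$. They are therefore probability measures on $\hOmega$ with $\psi(P_1,P_2)\ge v$. Finally, $P_k$ is obtained from $Q_k$ by moving mass $t_km(x,y)$ over distance $c(x,y)$ for each pair $(x,y)$. Thus $\wass(P_k,Q_k)\le t_k\theta=\theta_k$. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}\label{app:upper}

By dual feasibility and the triangle inequality, for all $x,y,\omega$,
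\[
1-a(x)-\lambda c(\omega,x)\ \le\ b(y)+\lambda c(x,y)-\lambda c(\omega,x)\ \le\ b(y)+\lambda c(\omega,y).
\]
The left side is at most $1$ and the right side is at least $0$, so $0\le L\le U\le1$. If $L\le\pi\le U$, then for all $x,y,\omega$,
\begin{equation}\label{eq:pointwise}
1-\pi(\omega)\le a(x)+\lambda c(\omega,x),\qquad
\pi(\omega)\le b(y)+\lambda c(\omega,y).
\end{equation}
Apply \eqref{eq:transport} to the first inequality with $k=1$ and to the second with $k=2$, and add. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

\paragraph{Step 1: the value.}
Let $(a,b,\lambda)$ solve \eqref{eq:D}, and let $\pi_0$ be its upper envelope $U$. By Lemma~\ref{lem:lower}, \eqref{eq:np} and Lemma~\ref{lem:upper},
\[
v\le\psi(P_1^*,P_2^*)=\inf_\pi\Phi(\pi;P_1^*,P_2^*)
\le\sup_{P_1\in\calP_1,\,P_2\in\calP_2}\inf_\pi\Phi(\pi;P_1,P_2)
\le\inf_\pi\wPhi(\pi)\le\wPhi(\pi_0)\le v.
\]
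Equality holds throughout, which proves \eqref{eq:value}.

\paragraph{Step 2: part (i).}
Let $\hpi$ be the restriction of $\pi_0$ to $\hOmega$. By \eqref{eq:pointwise},
\[
R_1(1-\hpi,\lambda)\le\E_{Q_1}[a]+\lambda\theta_1,\qquad
R_2(\hpi,\lambda)\le\E_{Q_2}[b]+\lambda\theta_2,
\]
and the right sides add up to $v$. Together with \eqref{eq:np} and \eqref{eq:weak}, this gives
\[
v=\psi(P_1^*,P_2^*)\le\E_{P_1^*}[1-\hpi]+\E_{P_2^*}[\hpi]
\le\min_{\lambda_1\ge0}R_1(1-\hpi,\lambda_1)+\min_{\lambda_2\ge0}R_2(\hpi,\lambda_2)\le v.
\]
Equality in the first inequality says that $\hpi$ is a likelihood ratio test. The second inequality holds term by term, so equality there is \eqref{eq:system}.

\paragraph{Step 3: parts (ii) and (iii).}
Now let $\hpi,\lambda_1^*,\lambda_2^*$ be arbitrary as in (ii), and redefine
\begin{equation}\label{eq:ab}
a(x)=\max_z\{1-\hpi(z)-\lambda_1^*c(z,x)\},\qquad
b(y)=\max_z\{\hpi(z)-\lambda_2^*c(z,y)\}.
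\end{equation}
Then $a\ge1-\hpi\ge0$ on $\hOmega_1$ and $b\ge\hpi\ge0$ on $\hOmega_2$. Since $\hpi$ is a likelihood ratio test, the left sides of \eqref{eq:system} add up to $\psi(P_1^*,P_2^*)=v$. Hence
\begin{equation}\label{eq:sum}
v=\E_{Q_1}[a]+\E_{Q_2}[b]+\lambda_1^*\theta_1+\lambda_2^*\theta_2.
\end{equation}
Taking $z=y$ in the definition of $a$ shows that $(a,\hpi|_{\hOmega_2},\lambda_1^*)$ is feasible for \eqref{eq:D}. Taking $z=x$ in the definition of $b$ shows the same for $(1-\hpi|_{\hOmega_1},b,\lambda_2^*)$. Both objective values are at least $v$, and subtracting \eqref{eq:sum} yields
\[
(\lambda_1^*-\lambda_2^*)\,\theta_2\ge\E_{Q_2}[b-\hpi]\ge0,\qquad
(\lambda_2^*-\lambda_1^*)\,\theta_1\ge\E_{Q_1}[a-(1-\hpi)]\ge0.
\]
The radii are positive, so $\lambda_1^*=\lambda_2^*=:\lambda^*$. Both expectations then vanish, so $b=\hpi$ on $\hOmega_2$ and $a=1-\hpi$ on $\hOmega_1$.

Thus $(a,b,\lambda^*)$ is feasible for \eqref{eq:D}, and it has value $v$ by \eqref{eq:sum}. By \eqref{eq:ab}, its envelopes are exactly $L=\ell$ and $U=u$. Substituting $a=1-\hpi$ and $b=\hpi$ in \eqref{eq:LU} gives (iii). Also by \eqref{eq:ab}, $L\le\hpi\le U$ on $\hOmega$, so every $\pi^*$ as in (ii) lies between $L$ and $U$ on all of $\Omega$. Lemma~\ref{lem:upper} gives $\ell\le u$ and $\wPhi(\pi^*)\le v$, which proves (ii). \qed

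\subsection{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

Let $\pi$ be minimax and let $\hpi$ be its restriction to $\hOmega$. Then
\[
v=\psi(P_1^*,P_2^*)\le\Phi(\pi;P_1^*,P_2^*)\le\wPhi(\pi)=v.
\]
So $\hpi$ is a likelihood ratio test, $P_1^*$ maximizes $\E_P[1-\pi]$ over $\calP_1$, and $P_2^*$ maximizes $\E_P[\pi]$ over $\calP_2$.

Fix $\omega$ and put $S=\hOmega\cup\{\omega\}$. Consider maximizing $\sum_{s,y}\gamma(s,y)\pi(s)$ over $\gamma\ge0$ on $S\times\hOmega_2$, subject to
\[
\sum_s\gamma(s,y)\le Q_2(y)\ \text{ for all }y,\qquad
\sum_{s,y}\gamma(s,y)c(s,y)\le\theta_2.
\]
Adding the unused mass at each $y$ to $\gamma(y,y)$ does not decrease the objective, and it turns $\gamma$ into a coupling of $Q_2$ with a member of $\calP_2$. The optimal value is therefore at most $\E_{P_2^*}[\pi]$. By Lemma~\ref{lem:lp}, there are $\lambda\ge0$ and $g\ge0$ with $g(y)\ge\pi(s)-\lambda c(s,y)$ on $S\times\hOmega_2$ and
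\[
R_2(\hpi,\lambda)\le\E_{Q_2}[g]+\lambda\theta_2\le\E_{P_2^*}[\hpi].
\]
By \eqref{eq:weak}, both inequalities are equalities. Hence the second equation in \eqref{eq:system} holds with minimizer $\lambda$, and $g(y)=\max_z\{\hpi(z)-\lambda c(z,y)\}$. The constraints with $s=\omega$ now give $\pi(\omega)\le u(\omega)$ for $\lambda_2^*=\lambda$.

The same argument for $1-\pi$ and $Q_1$ gives the first equation in \eqref{eq:system} and $\pi(\omega)\ge\ell(\omega)$. By Theorem~\ref{thm:main}(iii), every minimizer in the first equation equals every minimizer in the second. The minimizers are thus unique and do not depend on $\omega$, so $\pi$ has the form in Theorem~\ref{thm:main}(ii).

By Step 3 above, such a test lies between the envelopes of an optimal solution of \eqref{eq:D}. Conversely, any test between such envelopes is minimax by Lemma~\ref{lem:upper} and \eqref{eq:value}. The last claim follows because \eqref{eq:D} involves the radii only through $\theta$. \qed

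\section{Auxiliary Result}\label{app:aux}

\begin{lemma}[Linear programming duality, {\cite[Section~7.4]{schrijver}}]\label{lem:lp}
Let $A$ be a finite real matrix and $q,r$ real vectors of matching sizes. If the set $\{m\ge0:Am\le q\}$ is nonempty and bounded, then
\[
\max\{r^\top m:m\ge0,\ Am\le q\}=\min\{q^\top w:w\ge0,\ A^\top w\ge r\},
\]
and both optima are attained.
\end{lemma}

\end{document}
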